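\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sol}{\operatorname{Sol}}

\title[Structure and universality of centralizers]{Structure and universality of centralizers of local analytic and formal vector fields}
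\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34C14; 17B66; 32M25; 37G05.}
\keywords{Local vector field; centralizer; normalizer; first integral; primitive Lie algebra.}

\begin{document}

\begin{abstract}
We prove a structure theorem for the centralizer and the normalizer of an arbitrary analytic or formal vector field in $n$ variables. Modulo a solvable ideal, the symmetries that preserve every first integral span a semisimple Lie algebra of dimension at most $n^2-1$ over the quotient field of the first integrals. In particular, a vector field whose symmetries of order at least two form a nonsolvable Lie algebra has a nonconstant first integral. The solvable ideal, in contrast, obeys no finiteness theorem. In every dimension $n\geq4$ we construct a vector field without nonconstant first integrals whose analytic centralizer is infinite dimensional, which answers a question of Cerveau and Lins Neto. Moreover, the formal solution space of any linear system of partial differential equations with polynomial coefficients is, up to a trivial summand, the formal centralizer of a polynomial vector field.
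\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The infinitesimal symmetries of a differential equation $\dot x=f(x)$ form the centralizer of $f$, and the infinitesimal orbital symmetries form its normalizer. Near a stationary point these Lie algebras depend on $f$ in a delicate way. A basic question is which restrictions they satisfy, and how their size is related to the existence of first integrals.

For a semisimple linear vector field the answer is known. Its centralizer is a finitely generated module over the first integrals, and it has infinite dimension exactly when a nonconstant first integral exists; see Walcher \cite{Wa}. Starting from this, Kruff, Walcher and Zhang \cite{KWZ} studied vector fields in Poincar\'e--Dulac normal form. They obtained sharp dimension estimates when there are finitely many resonances, and they determined the generic centralizer for a special class of linear parts. The structure of centralizer and normalizer for general resonances, or for a nilpotent linear part, was left open. Cerveau and Lins Neto \cite{CLN} treated degenerate analytic vector fields in the plane. They proved that there an infinite dimensional centralizer forces a nonconstant analytic first integral, and asked whether this holds in all dimensions \cite[Theorem 1 and Problem 1]{CLN}.

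For arbitrary $f$ there is the classical fact that more than $n$ independent symmetries yield a nonconstant \emph{meromorphic} first integral; see \cite[Proposition 1]{KWZ}. At a stationary point this is much weaker than an analytic first integral, as the radial vector field shows. In the present paper we determine how far the first integrals without poles control the symmetries. We assume neither genericity nor any property of the linear part.

\subsection{Overview and main results}
Section \ref{basicsec} fixes the notation and introduces the isotropy algebra at the generic point.

In Section \ref{strucsec} we prove the main result, Theorem \ref{structhm}. It divides the centralizer of any analytic, formal or polynomial vector field into three layers:
\begin{itemize}
\item a quotient that acts faithfully on the first integrals;
\item a semisimple layer of rank at most $n^2-1$ as a module over the first integrals;
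\item a solvable ideal.
\end{itemize}
The bound is sharp, and the same holds for the normalizer modulo multiples of $f$. So if there are only constant first integrals, the centralizer is finite dimensional modulo its radical, and the symmetries of order at least two form a solvable algebra (Corollary \ref{solvcor}). The proof also shows that on a connected complex manifold without nonconstant holomorphic functions, the holomorphic vector fields form a finite dimensional algebra modulo a solvable ideal (Theorem \ref{mfdthm}).

The method is to produce first integrals from Killing forms and from Wronskians of symmetries, and to show by a valuation argument that they have no poles. It uses Cartan's classification of the infinite primitive Lie algebras. The idea that functions can be recovered from a large Lie algebra of vector fields by alternating expressions goes back to Razmyslov \cite{Ra}.

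The remaining sections show that the solvable layer is not controlled by first integrals. In Section \ref{examplesec} we answer the question of Cerveau and Lins Neto in the negative for every $n\geq4$ (Theorem \ref{clnthm}). In Section \ref{univsec} we realize the formal solution space of an arbitrary linear system of partial differential equations with polynomial coefficients as the nontrivial part of a formal centralizer (Theorem \ref{univthm}). This can be done in Poincar\'e--Dulac normal form at a hyperbolic point (Corollary \ref{pdnfcor}). As an application, Theorem \ref{hilbthm} characterizes the Hilbert functions of formal centralizers of polynomial vector fields over $\mathbb Q$. Three auxiliary lemmas are proved in the Appendix.

\section{Basic notions and results}\label{basicsec}

\subsection{Definitions and known facts}
Let $R$ be one of the rings $\C\{x\}$, $\C[[x]]$, $\C[x]$ in the variables $x_1,\ldots,x_n$. It is Noetherian and factorial. We write $F$ for its quotient field, ${\bf m}$ for the ideal of the origin, and $\ord$ for the order of vanishing at the origin. Vector fields $g\in R^n$ act as derivations, and $[g,h]=Dh\,g-Dg\,h$. For $0\neq f\in R^n$ let
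\begin{align*}
\cI(f)&=\{\phi\in R;\ f(\phi)=0\}, & \cC(f)&=\{g\in R^n;\ [g,f]=0\},\\
\cN(f)&=\{g\in R^n;\ [g,f]\in Rf\}, & \cT(f)&=\cN(f)\cap Ff .
\end{align*}
We often omit the argument $f$. The ideal $\cT$ of $\cN$ consists of the trivial orbital symmetries. The algebra $\cC\cap\cT$ is abelian, since its elements have the form $af$ with $f(a)=0$.

The normalizer acts on $\cI$ by derivations. We denote the kernel of this action by $\cN^\circ$ and set $\cC^\circ=\cC\cap\cN^\circ$. Then $\cT\subseteq\cN^\circ$, and $\cC^\circ$ and $\cN^\circ/\cT$ are torsion-free Lie algebras over the ring $\cI$.

Let $\Omega$ be an algebraic closure of $F$. Derivations of $F$ extend uniquely to $\Omega$. We set
\[
K=\{a\in\Omega;\ f(a)=0\},
\]
let $k_0$ be the quotient field of $\cI$, and let $k$ be the algebraic closure of $k_0$ in $\Omega$. The field $K$ is algebraically closed and contains $k$. Every element of $\cN^\circ$ maps $K$ to itself and annihilates $k$. Part $(c)$ of the next lemma is the classical argument mentioned in the Introduction.

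\begin{lemma}\label{fieldlem}
\begin{enumerate}[$(a)$]
\item An element of $K$ which is integral over $R$ lies in $k$.
\item The fields $k$ and $F$ are linearly disjoint over $k_0$.
\item Let $g_1,\ldots,g_s\in\Omega^n$ satisfy $[g_i,f]\in\Omega f$. If their classes in $\Omega^n/\Omega f$ are linearly independent over $K$, then they are so over $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(a)$, the minimal equation of the element over $F$ has coefficients in $R$. Applying $f$ gives an equation of lower degree, so these coefficients lie in $\cI$.

For $(b)$, let $a\in F\cap k$. For some nonzero $c\in\cI$ the element $ca$ is integral over $\cI$, hence lies in $R\cap K=\cI$. Thus $k_0$ is algebraically closed in $F$, which suffices in characteristic zero.

For $(c)$, take a shortest relation over $\Omega$ with one coefficient equal to $1$. Its bracket with $f$ is a shorter relation. Therefore all coefficients lie in $K$.
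\end{proof}

\subsection{The isotropy algebra at the generic point}\label{isosubsec}
By Lemma \ref{fieldlem}$(b)$ we may identify $k\otimes_\cI\cN^\circ$ with the span $k\cN^\circ\subseteq\Omega^n$, and $k\cN^\circ\cap\Omega f=k\cT$. The bracket of vector fields is $k$-bilinear on this span. Fix a $k$-subalgebra $\fg\subseteq k\cN^\circ$, and give
\[
\fL=K\otimes_k\fg
\]
the \emph{$K$-bilinear} extension of the bracket. Let $\fL_0$ be the kernel of the evaluation map
\[
\fL\to\Omega^n/\Omega f,\qquad \sum c_i\otimes g_i\mapsto\sum c_ig_i .
\]
By Lemma \ref{fieldlem}$(c)$, evaluation embeds $\Omega\otimes_K(\fL/\fL_0)$ in $\Omega^n/\Omega f$. Therefore
\[
r(\fg):=\dim_K\fL/\fL_0\leq n-1 .
\]

\begin{lemma}\label{isolem}
\begin{enumerate}[$(a)$]
\item $\fL_0$ is a subalgebra of $\fL$.
\item Let $\fM\supseteq\fL_0$ be a maximal subalgebra of $\fL$. Assume that there is a nonzero $K$-linear form $\ell$ on $\fL$ with $\ell(\fM)=0$ and $\ell(\fg)\subseteq k$. Then $\fM$ contains an ideal of $\fL$ of finite codimension.
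\end{enumerate}
\end{lemma}
\begin{proof}
For $(a)$, let $\sum c_ig_i=\alpha f$ and $\sum c'_jh_j=\beta f$. Modulo $\Omega f$ we have $Dg\,f\equiv Df\,g$ for all $g\in\fg$. Hence
\[
\sum c_ic_j'[g_i,h_j]=\alpha\sum c_j'\,Dh_j\,f-\beta\sum c_i\,Dg_i\,f\equiv\alpha\beta\,Df\,f-\beta\alpha\,Df\,f=0 .
\]

For $(b)$, let $\mathcal A$ be the set of $K$-linear forms on $\fL$ that vanish on $\fL_0$ and map $\fg$ into $k$. Let $\lambda\in\mathcal A$, $g\in\fg$ and $a=\sum c_i\otimes g_i\in\fL_0$. The bracket of the vector fields $g$ and $\sum c_ig_i$ lies in $\Omega f$. This means that
\[
\sum g(c_i)\otimes g_i+[g,a]\in\fL_0 .
\]
Since $g$ annihilates $k$, the value of $\lambda$ on the first summand is $g(\lambda(a))=0$. So $\lambda([g,a])=0$, and $\lambda\circ\ad g\in\mathcal A$.

The common kernel $\mathfrak A$ of the forms in $\mathcal A$ is therefore an ideal. It has finite codimension because it contains $\fL_0$. The subalgebra $\mathfrak A+\fM$ lies in $\ker\ell$, so maximality gives $\mathfrak A\subseteq\fM$.
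\end{proof}

For a subalgebra $\fM\supseteq\fL_0$ put $V=\fL/\fM$ and $d=\dim V$. We use the standard filtration
\begin{equation}\label{filt}
\fM_{-1}=\fL,\quad\fM_0=\fM,\quad \fM_{j+1}=\{a\in\fM_j;\ [\fL,a]\subseteq\fM_j\}\quad(j\geq0).
\end{equation}
It satisfies $[\fM_i,\fM_j]\subseteq\fM_{i+j}$, and $\bigcap\fM_j$ is the largest ideal contained in $\fM$. If $h_1,\ldots,h_d$ span $V$, then induction shows
\begin{equation}\label{filtcrit}
a\in\fM_j\iff[h_{i_1},[\ldots,[h_{i_s},a]\ldots]]\in\fM\ \text{ for all }i_1,\ldots,i_s\text{ with }0\leq s\leq j.
\end{equation}
In particular every $\fM_j$ has finite codimension. The next lemma records the consequence of our vector fields having no poles.

\begin{lemma}\label{boundlem}
Let $E\subseteq\fg$ be finite and $j\geq0$. There are $0\neq c\in\cI$ and a Lie subring $\fh\subseteq\fg$ containing $cE$, such that the image of $\fh$ in $\Omega\otimes_K(\fL/\fM_j)$ spans this space and generates a finitely generated $R$-module.
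\end{lemma}
\begin{proof}
Enlarge $E$ so that it spans $\fL/\fM_j$. There are $0\neq c\in\cI$ and a ring $\cI'\subseteq k$, finite over $\cI$, with $cE\subseteq\cI'\cN^\circ$. Let $\fh=\fg\cap\cI'\cN^\circ$.

The $R$-span of $\fh$ in $\Omega^n$ lies in $(\cI'R)^n$, so it is finitely generated. The same then holds for its image in $\Omega\otimes(\fL/\fL_0)\subseteq\Omega^n/\Omega f$, and hence in $\Omega\otimes V$. Now choose the $h_i$ of \eqref{filtcrit} in $\fh$. The iterated brackets embed $\Omega\otimes(\fL/\fM_j)$ in a finite power of $\Omega\otimes V$, and they map $\fh$ to itself. The assertion follows since $R$ is Noetherian.
\end{proof}

\section{The structure of centralizers and normalizers}\label{strucsec}

\subsection{Wronskians and Killing forms}\label{wronsubsec}
We keep the notation of Subsection \ref{isosubsec}. For $i\geq-1$, iterated brackets give an embedding
\[
\gr_i:=\fM_i/\fM_{i+1}\hookrightarrow T_i:={\rm Hom}(V^{\otimes(i+1)},V).
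\]
Let $n_i=\dim\gr_i$. For a given $j$ put $N=\dim\fL/\fM_j$. We define the \emph{Wronskian} as the canonical map
\begin{equation}\label{wron}
\omega_j:\ {\bigwedge}^N(\fL/\fM_j)\cong\bigotimes_{i=-1}^{j-1}{\bigwedge}^{n_i}\gr_i\hookrightarrow W_j:=\bigotimes_{i=-1}^{j-1}{\bigwedge}^{n_i}T_i .
\end{equation}
Its target is a representation of $GL(V)$. For vector fields on a line and $j=2$ this is the usual Wronskian of three vector fields, which transforms as a function. Lemma \ref{invlem} in the Appendix provides a substitute for this function in general.

\begin{proposition}\label{primprop}
Every maximal subalgebra $\fM\supseteq\fL_0$ of $\fL$ contains an ideal of finite codimension.
\end{proposition}
\begin{proof}
\begin{enumerate}[$(i)$]
\item Assume the contrary. The field $K$ is algebraically closed and has the cardinality of the continuum, so it is abstractly isomorphic to $\C$. Thus Lemma \ref{invlem} applies. It yields $j$ and a $GL(V)$-invariant polynomial $J$ with rational coefficients such that
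\[
\Phi(a_1,\ldots,a_N;b_1,\ldots,b_d)=J\bigl(\omega_j(a_1\wedge\cdots\wedge a_N),\,b_1+\fM,\ldots,b_d+\fM\bigr)
\]
is a nonzero polynomial map $\fL^{N+d}\to K$. It is homogeneous in each argument, and has positive degree in some $b_s$.

\item We show that $\Phi$ maps $\fg^{N+d}$ into $k$. By homogeneity we may assume that all arguments lie in a Lie ring $\fh$ as in Lemma \ref{boundlem}. We may also assume that the $a_i$ are independent modulo $\fM_j$.

Let $\mathcal O$ be a valuation ring of $\Omega$ that contains $R$. The span $\mathcal O\fh\subseteq\Omega\otimes_K\fL$ is closed under brackets. Its image $V_{\mathcal O}$ in $\Omega\otimes V$ is finitely generated and spanning, hence free of rank $d$.

Apply Gaussian elimination to $a_1,\ldots,a_N$, always choosing a pivot of least valuation. This is a transformation over $\mathcal O$ of determinant $\pm1$. It produces elements of $\mathcal O\fh$ that form a basis of $\Omega\otimes(\fL/\fM_j)$ adapted to the filtration. An element of $\mathcal O\fh\cap(\Omega\otimes\fM_i)$ defines a tensor that maps $V_{\mathcal O}^{\otimes(i+1)}$ into $V_{\mathcal O}$.

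So, with respect to a basis of $V_{\mathcal O}$, all arguments of $J$ have coordinates in $\mathcal O$. Since $J$ is invariant we may evaluate it in this basis, and the value lies in $\mathcal O$. As $\mathcal O$ was arbitrary, the value is integral over $R$. It lies in $k$ by Lemma \ref{fieldlem}$(a)$.

\item Since $\fg$ spans $\fL$ and $k$ is infinite, $\Phi$ is nonzero at some point of $\fg^{N+d}$. Let $\ell$ be the partial differential of $\Phi$ with respect to $b_s$ at this point. It vanishes on $\fM$, and it is nonzero by Euler's identity. It maps $\fg$ into $k$ by $(ii)$, because a polynomial in one variable that maps $k$ to itself has coefficients in $k$. Now Lemma \ref{isolem}$(b)$ gives a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{indprop}
Let $r=r(\fg)$. Then $\fg/(\fg\cap k\cT)$ has a solvable ideal of codimension at most $r(r+2)$ over $k$.
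\end{proposition}
\begin{proof}
\begin{enumerate}[$(i)$]
\item We use induction on $r$. For $r=0$ the quotient is zero. For $r>0$ choose a maximal subalgebra $\fM\supseteq\fL_0$, of codimension $d$. By Proposition \ref{primprop} the filtration \eqref{filt} becomes stationary. So some $\fM_j$ is the largest ideal in $\fM$. Let $\kappa$ be the Killing form of the finite dimensional algebra $\mathfrak s=\fL/\fM_j$, pulled back to $\fL$.

\item The rank of $\kappa$ is at most $d(d+2)$. Indeed, $\fM_1$ has codimension at most $d+d^2$. For $a\in\fM_1$ and $b\in\fM$ the operator $\ad a\,\ad b$ raises the filtration, so $\kappa(a,b)=0$. Hence a subspace of codimension at most $d$ in $\fM_1$ lies in the kernel of $\kappa$.

\item We have $\kappa(\fg,\fg)\subseteq k$. It suffices to consider elements $g,h$ of a Lie ring $\fh$ as in Lemma \ref{boundlem}. The operator $\ad g\,\ad h$ preserves a finitely generated $R$-module that spans $\Omega\otimes\mathfrak s$. So its eigenvalues and its trace are integral over $R$, and Lemma \ref{fieldlem}$(a)$ applies.

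\item By $(ii)$ and $(iii)$, the kernel $\mathfrak n$ of $\kappa$ on $\fg$ is an ideal of codimension at most $d(d+2)$ over $k$. Its image in $\mathfrak s$ lies in the kernel of the Killing form, which is solvable by Cartan's criterion. Thus $\mathfrak n/\fg'$ is solvable, where $\fg'=\fg\cap\fM_j$.

The ideal $\fg'$ contains $\fg\cap k\cT$, since the latter spans an ideal of $\fL$ inside $\fL_0$. Moreover $r(\fg')\leq\dim\fM/\fL_0=r-d$. The induction hypothesis and Lemma \ref{extlem} now give a solvable ideal of codimension at most
\[
d(d+2)+(r-d)(r-d+2)\leq r(r+2).\qedhere
\]
\end{enumerate}
\end{proof}

\subsection{The structure theorem}
By definition, $\cC/\cC^\circ$ and $\cN/\cN^\circ$ are Lie algebras of derivations of $\cI$. The following theorem describes the remaining part.

\begin{theorem}\label{structhm}
Let $f\neq0$ be a local analytic, formal or polynomial vector field in $n$ variables. Let $\fa$ be $\cC^\circ(f)$, or $\cN^\circ(f)/\cT(f)$, or any $\cI(f)$-subalgebra of one of these. Then:
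\begin{enumerate}[$(a)$]
\item $\fa$ has a largest solvable ideal $\fr$, and $\fa/\fr$ is a torsion-free $\cI(f)$-module.
\item $k_0\otimes_{\cI(f)}(\fa/\fr)$ is a semisimple Lie algebra, possibly zero, of dimension at most $n^2-1$ over the quotient field $k_0$ of $\cI(f)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition \ref{indprop} to the $k$-span of $\fa$, respectively of its preimage in $\cN^\circ$. We have $r\leq n-1$, and $\cC\cap\cT$ is abelian. So in both cases $k\otimes\fa$ has a solvable ideal of codimension at most $n^2-1$. It therefore has a largest solvable ideal, with semisimple quotient. This ideal is stable under the Galois group of $k/k_0$, hence defined over $k_0$. Its intersection $\fr$ with $\fa$ has the stated properties.
\end{proof}

\begin{corollary}\label{solvcor}
Let $f\neq0$ be local analytic or formal, with only constant analytic, respectively formal, first integrals. Then:
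\begin{enumerate}[$(a)$]
\item $\cC(f)$ and $\cN(f)/\cT(f)$ have solvable ideals of codimension at most $n^2-1$ over $\C$.
\item The elements of $\cC(f)$ of order at least two form a solvable Lie algebra.
\end{enumerate}
\end{corollary}
\begin{proof}
Part $(a)$ is the case $\cI=\C$ of the theorem. For $(b)$ let $\fa_j=\cC\cap{\bf m}^jR^n$, and let $\fr$ be the largest solvable ideal of $\fa_2$. It has finite codimension by the theorem, so the chain of ideals $\fr+\fa_j$ becomes stationary. Its intersection is the ${\bf m}$-adic closure of $\fr$ in $\fa_2$, which is solvable and thus equals $\fr$. Hence the semisimple algebra $\fa_2/\fr$ is a quotient of some nilpotent algebra $\fa_2/\fa_j$, and it is zero.
\end{proof}

\begin{example}
\begin{enumerate}[$(a)$]
\item For $f(x)=x$ one has $\cI=\C$ and $\cC=\mathfrak{gl}_n$. So the bound $n^2-1$ is attained.
\item For the linear field ${\rm diag}\,(1,-1,\sqrt2,\sqrt2)$ all three layers are infinite dimensional. Here $\cI$ consists of the series in $u=x_1x_2$. One has $\cC/\cC^\circ=\cI\,u\partial_u$ and $\cC^\circ/\fr=\mathfrak{sl}_2(\cI)$, and $\fr\cong\cI^2$ is abelian.
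\end{enumerate}
\end{example}

\subsection{Complex manifolds}
On a compact complex manifold the holomorphic vector fields form a finite dimensional Lie algebra. Modulo the radical, the absence of holomorphic functions is already enough.

\begin{theorem}\label{mfdthm}
Let $X$ be a connected complex manifold of dimension $n$ on which every holomorphic function is constant. Then every complex Lie algebra $\fg$ of holomorphic vector fields on $X$ has a solvable ideal of codimension at most $n(n+2)$.
\end{theorem}
\begin{proof}
We repeat the argument with $f=0$ and $\cI=k=\C$, and with $K$ an algebraic closure of the field $\mathcal M$ of meromorphic functions on $X$. Choose $p\in X$. Let $R$ be the ring of holomorphic germs at $p$, let $\Omega$ be as before, and embed $K$ in $\Omega$ over $\mathcal M$.

By Cramer's rule, the linear relations over $\Omega$ among global vector fields are spanned by relations over $\mathcal M$. This replaces Lemma \ref{fieldlem}$(c)$. It also shows that $\fL_0$ does not depend on $p$ or on the embedding, and that $r(\fg)\leq n$. Lemmas \ref{isolem} and \ref{boundlem} hold as before, the latter with $c=1$ and $\fh=\fg$.

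It remains to replace Lemma \ref{fieldlem}$(a)$. The values of $\Phi$ and $\kappa$ on $\fg$ are integral over $R$ for every $p$ and every embedding. So their minimal polynomials over $\mathcal M$ have holomorphic, hence constant, coefficients, and the values lie in $\C$. Thus Propositions \ref{primprop} and \ref{indprop} remain valid.
\end{proof}

\section{Infinite dimensional centralizers without first integrals}\label{examplesec}

We now show that the solvable ideal in Corollary \ref{solvcor} can be infinite dimensional. As in Nagata's counterexample to Hilbert's fourteenth problem \cite{Na}, we translate an interpolation problem in the plane into a problem about invariants.

For a polynomial $G(\xi_1,\xi_2)$ and $i\in\{0,1,2\}$, let $\nu_i(G)$ be the order of $G$ at $(i,i)$ when $\xi_1-i$ has weight $7$ and $\xi_2-i$ has weight $2$. For $m\geq0$ and $e\in\{0,1\}$ set
\begin{equation}\label{vme}
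\mathcal V_{m,e}=\{G;\ \deg_{\xi_1}G\leq3m+e,\ \deg_{\xi_2}G\leq7m,\ \nu_i(G)\geq14m\text{ for all }i\}.
\end{equation}
By Lemma \ref{mumlem} in the Appendix, $\mathcal V_{m,0}=0$ and $\mathcal V_{m,1}\neq0$ for all $m\geq1$.

\begin{theorem}\label{clnthm}
For every $n\geq4$ there is a polynomial vector field $f$ on $\C^n$, with rational coefficients, such that:
\begin{enumerate}[$(a)$]
\item every formal first integral of $f$ at the origin is constant;
\item $f$ commutes with infinitely many linearly independent polynomial vector fields;
\item if $n\geq4+2^s$, then every subalgebra of finite codimension in the polynomial, analytic or formal centralizer has derived length at least $s$.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}[$(i)$]
\item Let $n=4$, $\tau=x_2/x_1$ and $q=\tau(\tau-1)(\tau-2)$. Choose $p\in\mathbb Q[\tau]$ of degree at most $20$ with $p\equiv i$ modulo $(\tau-i)^7$ for $i=0,1,2$. Put
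\begin{align*}
\xi_1&=p+\frac{q^7}{\tau-3}\,\frac{x_3}{x_1}, & \xi_2&=p+\frac{q^2}{\tau-4}\,\frac{x_4}{x_1},\\
\eta&=x_1^{210}\,\frac{(\tau-3)^3(\tau-4)^7}{q^{14}}, & \sigma&=x_1^{22}(\tau-3).
\end{align*}
Note that $\sigma$ is a polynomial. On the complement of the six hyperplanes $x_1=0$ and $\tau=0,\ldots,4$, the functions $x_1,\tau,\xi_1,\xi_2$ are coordinates, and $\xi=(\xi_1,\xi_2)$ ranges over $\C^2$.

\item Let $G$ be a rational function. We claim that $\sigma^e\eta^mG(\xi)$ is a polynomial in $x$ if and only if $G\in\mathcal V_{m,e}$.

By $(i)$, $G$ has to be a polynomial. Along $\tau=i\in\{0,1,2\}$ the functions $\xi_1-i$ and $\xi_2-i$ vanish to orders $7$ and $2$, with algebraically independent leading coefficients. So $G(\xi)$ has order $\nu_i(G)$ there. In the same way it has poles of exact order $\deg_{\xi_1}G$ along $\tau=3$ and $\deg_{\xi_2}G$ along $\tau=4$. These five hyperplanes thus impose exactly the conditions \eqref{vme}.

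If these conditions hold, then $G(\xi)$ has a pole of order at most $21(10m+e)$ along $x_1=0$, while $\sigma^e\eta^m$ vanishes there to order $21e+242m$. This proves the claim.

\item In the coordinates of $(i)$, the derivation
\[
\partial_\tau-\frac{\partial_\tau\eta}{210\,\eta}\,x_1\partial_{x_1}
\]
annihilates $\xi_1$, $\xi_2$ and $\eta$. Clearing denominators in the original coordinates, we obtain a homogeneous polynomial vector field $h$. Set $f_4=\sigma h$.

Choose $0\neq G_m\in\mathcal V_{m,1}$. Then $\phi_m=\sigma\eta^mG_m(\xi)$ is a polynomial of degree $210m+22$, and $\phi_m/\sigma$ is annihilated by $h$. So the fields $\phi_mh$ commute with $f_4$, which gives $(b)$.

\item The homogeneous components of a first integral of $f_4$ are first integrals. Let $\phi\neq0$ be one of degree $\delta>0$. Then $\phi^{210}/\eta^\delta$ is a first integral that depends only on $\tau$ and $\xi$, hence only on $\xi$. Compare orders at $\tau=3$ and $\tau=4$, for fixed $x_1$ and $\xi$. This shows that $210$ divides $3\delta$ and $7\delta$. So $\delta=210m$ and $\phi=\eta^mG(\xi)$. By $(ii)$ we get $G\in\mathcal V_{m,0}=0$, a contradiction. This gives $(a)$.

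\item For $n>4$ let $c=h(\sigma)$, so that $f_4(\phi_m)=c\,\phi_m$. With additional variables $w_i$ put
\[
f=f_4+\sum_{i=1}^{n-4}\bigl(1+(i-1)c\bigr)\,w_i\partial_{w_i}.
\]
On series that are homogeneous of degree $\delta>0$ in $w$, this field acts as multiplication by $\delta$ plus an operator that raises the order. So first integrals do not depend on $w$, and $(a)$ holds. For $n=5$ the fields $\phi_mh$ still commute with $f$. For $n\geq6$ all fields $\phi_mw_i\partial_{w_{i+1}}$ do, so $(b)$ holds.

A subalgebra of finite codimension contains, for every $i<n-4$, a nonzero field $\psi_i(x)w_i\partial_{w_{i+1}}$. These generate a copy of the strictly triangular matrices of size $n-4$, whose derived length is $\lceil\log_2(n-4)\rceil$. This gives $(c)$.\qedhere
\end{enumerate}
\end{proof}

\section{Universality of formal centralizers}\label{univsec}

In this section $R$ is always a ring of formal power series. We let
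\[
\mathcal J(f)=\{\psi\in R;\ f(\psi)=\dv f\cdot\psi\}.
\]
Its nonzero elements are the formal inverse Jacobi multipliers of $f$.

\subsection{Merging vector fields}
Derksen \cite{De} and Nowicki \cite{No} showed how to obtain the common constants of several derivations as the constants of one. We need an analogue for symmetries. It rests on the following observation.

\begin{lemma}\label{mergelem}
Let $U$ be a complex vector space, $T_1,\ldots,T_p$ endomorphisms of $U$, and $b_1,\ldots,b_p\in U$. If $\psi\in U[\tau]((y))$ satisfies
\[
\Bigl(\partial_\tau+\tau y\partial_y+\sum_{j=1}^py^jT_j\Bigr)\psi=\sum_{j=1}^py^jb_j,
\]
then $\psi\in U$ and $T_j\psi=b_j$ for all $j$.
\end{lemma}
\begin{proof}
Write $\psi=\sum y^m\rho_m(\tau)$, and set $b_m=0$, $T_m=0$ for $m\notin\{1,\ldots,p\}$. Then
\[
\rho_m'+m\tau\rho_m=b_m-\sum_jT_j\rho_{m-j}.
\]
If $m\neq0$ and $\rho_m\neq0$, the left hand side has positive degree in $\tau$. Induction on $m$ therefore shows that $\rho_m=0$ for $m<0$, that $\rho_0\in U$, and that $\rho_m=0$ and $b_m=T_m\rho_0$ for $m>0$.
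\end{proof}

\begin{proposition}\label{mergeprop}
Let $h_1,\ldots,h_p$ be polynomial vector fields in $x$ with $h_1=h_2\neq0$, whose common formal first integrals are constant. Let $\fa$ be their common formal centralizer, and
\[
f=y_1y_2\partial_{y_1}+(y_1^2+y_2^2)\partial_{y_2}+\sum_{j=1}^py_1^{j+1}h_j .
\]
Then $\cI(f)=\C$, $\cC(f)=\C f\oplus\fa$, $\cN(f)=Rf\oplus\fa$ and $\mathcal J(f)=y_1^3\bigcap_j\mathcal J(h_j)$.
\end{proposition}
\begin{proof}
Substituting $y_1=y$ and $y_2=\tau y$, we embed $R=\C[[x,y_1,y_2]]$ in $\C[[x]][\tau]((y))$. Then $f=y\tilde f$ with
\[
\tilde f=\partial_\tau+\tau y\partial_y+\sum y^jh_j .
\]
Lemma \ref{mergelem} with $T_j=h_j$ gives $\cI(f)=\C$. Next, $\dv f=3y_2+\sum y_1^{j+1}\dv h_j$ and $f(y_1^3)=3y_2y_1^3$. So the lemma, applied to $\psi/y_1^3$ with $T_j=h_j-\dv h_j$, gives $\mathcal J(f)$.

Let $g\in\cN(f)$. Write $g=\alpha\tilde f+\beta y\partial_y+\Xi$, where $\Xi$ has only $x$-components. The bracket $[\tilde f,\beta y\partial_y+\Xi]$ is a multiple of $\tilde f$ and annihilates $\tau$, so it vanishes. This means
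\[
\tilde f(\beta)=0,\qquad[\tilde f,\Xi]=\beta\sum jy^jh_j .
\]
By the lemma, $\beta$ is constant, $\Xi$ depends only on $x$, and $[h_j,\Xi]=j\beta h_j$. Since $h_1=h_2\neq0$, we get $\beta=0$ and $\Xi\in\fa$. Now $g-\Xi$ is collinear with $f$. It lies in $Rf$ because $y_1y_2$ and $y_1^2+y_2^2$ are coprime. Finally $[f,\phi f+\Xi]=f(\phi)f$, which gives $\cC(f)$.
\end{proof}

By a \emph{linear system} we mean finitely many equations
\begin{equation}\label{linsys}
h_j(\psi)=M_j\psi,\qquad 1\leq j\leq p,
\end{equation}
for $\psi\in\C[[x]]^m$, with polynomial vector fields $h_j$ and polynomial matrices $M_j$.

\begin{proposition}\label{linsysprop}
Assume that the common formal first integrals of the $h_j$ in \eqref{linsys} are constant. Then there are a polynomial vector field $f$ of order two, and a linear bijection $\psi\mapsto g_\psi$ from the solution space of \eqref{linsys} onto an abelian Lie algebra $\fa$, such that
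\[
\cI(f)=\C,\qquad\cC(f)=\C f\oplus\fa,\qquad\cN(f)=Rf\oplus\fa,\qquad\mathcal J(f)\cong\fa .
\]
Moreover $\ord g_\psi=\ord\psi+1$ and $\ord(f+g_\psi)\leq2$.
\end{proposition}
\begin{proof}
Add variables $w_1,\ldots,w_m$ and put
\[
h_0'=\sum w_\nu\partial_{w_\nu},\qquad h_j'=h_j-\sum(M_j)_{\nu\mu}w_\nu\partial_{w_\mu}.
\]
Let $c_0=1$ and $c_j=0$ for $j\geq1$. The series $\phi$ with $h_j'(\phi)=c_j\phi$ for all $j\geq0$ are exactly the $\phi=\sum\psi_\nu w_\nu$ with $\psi$ a solution of \eqref{linsys}.

Add two more variables $v_1,v_2$, and consider the family consisting of
\[
\partial_{v_1}\text{ (twice)},\quad\partial_{v_2},\quad x_i\partial_{v_1},\quad w_\nu\partial_{v_1},\quad v_2\partial_{v_1},\quad
h_j''=h_j'+c_jv_1\partial_{v_1}-(\dv h_j')\,v_2\partial_{v_2}.
\]
Its common first integrals are constant. A vector field commutes with the members of the first five types if and only if it has the form $\phi(x,w)\partial_{v_1}$, and
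\[
[h_j'',\phi\,\partial_{v_1}]=(h_j'(\phi)-c_j\phi)\,\partial_{v_1}.
\]
So the common centralizer consists of the fields $g_\psi=\sum\psi_\nu w_\nu\partial_{v_1}$. Since $\dv h_j''=c_j$ and the other members have divergence zero, the common inverse Jacobi multipliers are the same series $\phi$. Now apply Proposition \ref{mergeprop}.
\end{proof}

\subsection{A derivation with cusps}
A linear system prescribes the derivatives of all unknowns along certain vector fields, so it looks far more special than a general partial differential equation. We bridge the gap with a derivation that is tangent to a line at finitely many points. At these points its local first integrals map the line to a curve with a cusp, and each cusp imposes a differential condition. Such conditions are familiar from the theory of commuting differential operators; see Wilson \cite{Wi}. The analogue of \eqref{cuspeq} with $q=z$ and $M=\partial_x$ is the derivation of Daigle and Freudenburg \cite{DF}, in dehomogenized form.

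Let $l\geq1$, $\gamma=l+1$ and
\[
q(z)=z(z-1)\cdots(z-l),\qquad\kappa_i=q''(i)/q'(i).
\]
Note that $\kappa_0=-2(1+\frac12+\cdots+\frac1l)\neq0$.

Let $U=\bigoplus U_\nu$ be a finite direct sum of complex vector spaces, of any dimension, and let $d_\nu\geq0$ be integers. Let $M(z)$ be a polynomial with coefficients in ${\rm End}\,U$ whose block $U_\mu\to U_\nu$ has degree at most $2\gamma+d_\nu-d_\mu$. We consider the equation
\begin{equation}\label{cuspeq}
\bigl(\partial_z+q(z)\partial_s+s\partial_t+M(z)\bigr)\psi=0,\qquad\psi\in U[z][[s,t]].
\end{equation}
Call $\psi$ \emph{admissible} if the coefficient of $s^at^j$ in $\psi_\nu$ has degree at most $d_\nu+\gamma a+3\gamma j$, for all $a,j,\nu$. Let $\mathcal P=\{\phi\in U[z];\ \deg\phi_\nu\leq d_\nu\}$, and define
\[
L_j=(L_{j,0},\ldots,L_{j,l}):\mathcal P\to U^\gamma,\qquad L_{j,i}\phi=\phi'(i)+(M(i)+j\kappa_i)\,\phi(i).
\]

\begin{proposition}\label{cuspprop}
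The map $\psi\mapsto\psi(z,0,0)$ sends the admissible solutions of \eqref{cuspeq} to $\ker L_0$. It is injective if all $L_j$ with $j\geq1$ are injective. It is bijective if all of these are bijective.
\end{proposition}
\begin{proof}
\begin{enumerate}[$(i)$]
\item Fix $i\in\{0,\ldots,l\}$ and let $\zeta=z-i$. Put
\[
\alpha=-\int_0^\zeta q\,d\zeta,\quad\beta=\int_0^\zeta\zeta q\,d\zeta,\quad\xi=s+\alpha,\quad\eta=t-\zeta s+\beta .
\]
In the coordinates $\zeta,\xi,\eta$ the derivation in \eqref{cuspeq} is $\partial_\zeta$. Let $\Psi(\zeta)$ be the formal solution of $\Psi'+M\Psi=0$ with $\Psi(0)={\rm id}$. Then the \emph{local solutions} of \eqref{cuspeq}, that is, those in $U[[\zeta,s,t]]$, are the series $\Psi\,G(\xi,\eta)$ with $G\in U[[\xi,\eta]]$.

\item We determine their leading terms on $s=0$. The series $\alpha$ and $\beta$ have orders $2$ and $3$. Let $\iota\neq{\rm id}$ be the formal involution with $\alpha\circ\iota=\alpha$, and let $\Delta=\beta-\beta\circ\iota$. With $c=q'(i)$ we have
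\[
q=c\zeta\bigl(1+\tfrac{\kappa_i}2\zeta+\cdots\bigr),\quad\iota=-\zeta-\tfrac{\kappa_i}3\zeta^2+\cdots,\quad\Delta=\tfrac{2c}3\zeta^3\bigl(1+\tfrac{\kappa_i}2\zeta+\cdots\bigr).
\]
Thus $q^3/\Delta$ is a nonzero multiple of $1+\kappa_i\zeta+\cdots$.

The $\iota$-invariant series are series in $\alpha$. Hence there is $\epsilon(\xi,\eta)$, monic and quadratic in $\eta$, with $\epsilon(\alpha,\eta)=(\eta-\beta)(\eta-\beta\circ\iota)$. On $s=0$ it equals $t(t+\Delta)$. By division, every $G$ has an expansion
\[
G=\sum_j\epsilon^j\bigl(A_j(\xi)+A_j^*(\xi)\,\eta\bigr).
\]
If the expansion starts at the index $j$, then the local solution restricts on $s=0$ to
\[
t^j\,\Psi\Delta^jb+O(t^{j+1}),\qquad b=A_j(\alpha)+A_j^*(\alpha)\beta .
\]
The map $(A_j,A_j^*)\mapsto b$ is a bijection onto the series in $U[[\zeta]]$ with $b'(0)=0$. Write $\Psi\Delta^jb=q^{3j}\phi$. Then $b'(0)=0$ is equivalent to $L_{j,i}\phi=0$.

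So the local solutions that vanish modulo $(s,t^j)$ have, as coefficients of $s^0t^j$, exactly the series $q^{3j}\phi$ with $\phi\in U[[\zeta]]$ and $L_{j,i}\phi=0$. These solutions are divisible by $\epsilon^j$.

\item Write $\psi=\sum s^a\psi^{(a)}(z,t)$, with $\psi^{(-1)}=0$. Equation \eqref{cuspeq} is the recursion
\begin{equation}\label{rec}
(a+1)\,q\,\psi^{(a+1)}=-(\partial_z+M)\psi^{(a)}-\partial_t\psi^{(a-1)} .
\end{equation}
So a solution is determined by $\psi^{(0)}$. If $\psi\neq0$ is admissible, then by $(ii)$ the lowest term of $\psi^{(0)}$ is $t^jq^{3j}\phi$ with $0\neq\phi\in\ker L_j$. This proves the first two assertions.

\item Assume that all $L_j$ with $j\geq1$ are bijective, and let $\chi\in\ker L_0$. By $(ii)$ there are local solutions $\lambda_i\equiv\chi$ modulo $(s,t)$. We improve $\chi$ and the $\lambda_i$ step by step. Suppose that
\[
\lambda_i|_{s=0}-\chi=t^j\rho_i+O(t^{j+1}),\qquad j\geq1 .
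\]
Choose $\rho\in U[z]$ of degree less than $3\gamma j$ such that $\rho_i-\rho=q^{3j}\phi_i$ with $\phi_i\in U[[z-i]]$ for all $i$. Then choose $\phi\in\mathcal P$ with $L_{j,i}\phi=L_{j,i}\phi_i$ for all $i$. Add the admissible term $t^j(\rho+q^{3j}\phi)$ to $\chi$. Subtract from $\lambda_i$ a local solution whose restriction to $s=0$ is $t^jq^{3j}(\phi_i-\phi)+O(t^{j+1})$. This removes the term of order $j$.

The corrections of $\lambda_i$ are divisible by $\epsilon^j$, so the process converges. It yields an admissible $\chi\in U[z][[t]]$ and local solutions with $\lambda_i|_{s=0}=\chi$.

Now solve \eqref{rec} with $\psi^{(0)}=\chi$, allowing coefficients in $U[z,1/q]$. The recursion preserves the degree bounds. By uniqueness the expansion of $\psi$ at $z=i$ is $\lambda_i$, so no poles occur. Thus $\psi$ is an admissible solution with the prescribed restriction.\qedhere
\end{enumerate}
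\end{proof}

\subsection{The realization theorem}
Let $D$ be a rectangular matrix of linear partial differential operators with polynomial coefficients. We denote by $\Sol(D)$ the space of vectors $u$ of formal power series with $Du=0$.

\begin{theorem}\label{univthm}
For every $D$ there are a polynomial vector field $f$ of order two, with coefficients in the field generated by those of $D$, and a linear bijection $u\mapsto g_u$ from $\Sol(D)$ onto an abelian Lie algebra $\fa$ of formal vector fields, such that:
\begin{enumerate}[$(a)$]
\item $f$ has only constant formal first integrals;
\item $\cC(f)=\C f\oplus\fa$, $\cN(f)=Rf\oplus\fa$ and $\mathcal J(f)\cong\Sol(D)$;
\item $\ord g_u=\ord u+1$ and $\ord(f+g_u)\leq2$.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}[$(i)$]
\item Let the independent variables be $x_1,\ldots,x_{l-1}$, and write $\theta_i=x_i\partial_{x_i}$. After multiplication by a monomial, $D$ is a polynomial in the $x_i$ and $\theta_i$. Taking the $\theta^\alpha u$ as new unknowns, we may assume that $D$ has order one.

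Add a variable $x_l$ and a vector $u^*$ with one new unknown for each equation. The system $\theta_lu=0$, $Du+x_lu^*=0$ is square, and its solutions are the pairs $(u,0)$ with $u\in\Sol(D)$. Multiply it by $x_l$. None of these steps changes the solution space or the order of a solution. So we may assume that
\[
D=B_0+\sum_{i=1}^lB_i\theta_i,
\]
with polynomial $m\times m$ matrices $B_i$ that vanish at the origin.

\item Let $S=\C[[x]]^m$ and $U=S\oplus S^l\oplus S^l$. We write its elements as $(u,v,p)$, and give the three summands the degrees $d_\nu=0,\,0,\,2\gamma-1$. Set $\theta_0=0$ and
\begin{align*}
N_0(u,v,p)&=\Bigl(B_0u+\sum_{i\geq1} B_iv_i,\,-p,\,0\Bigr),\\
N_i(u,v,p)&=(-v_i,\,-p,\,0)\qquad(1\leq i\leq l).
\end{align*}
With the Lagrange polynomials $e_0,\ldots,e_l$ for the nodes $0,\ldots,l$, let
\[
M(z)=\sum e_i(z)\theta_i+N(z),\qquad N(z)=\sum e_i(z)N_i .
\]
The block from $p$ to $v$ is constant, and the other nonzero blocks have degree at most $l$. So the degree conditions on $M$ hold.

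\item An element of $\mathcal P$ is a triple $(u,v,p(z))$ with $\deg p\leq2\gamma-1$. The second and third components of $L_{j,i}(u,v,p)$ are
\[
(\theta_i+j\kappa_i)v-p(i),\qquad p'(i)+(\theta_i+j\kappa_i)p(i).
\]
By Hermite interpolation, for given $v$ there is a unique $p$ for which these take prescribed values at all $i$. For $i\geq1$ the first component is $(\theta_i+j\kappa_i)u-v_i$, and its value determines $v_i$ from $u$. The first component for $i=0$ then leaves an equation for $u$, with the operator
\[
j\kappa_0+B_0+\sum_{i\geq1}B_i(\theta_i+j\kappa_i).
\]
For $j=0$ this is $D$. For $j\geq1$ it is bijective, because $\kappa_0\neq0$ and the other terms raise the order.

By Proposition \ref{cuspprop}, the admissible solutions $\psi$ of \eqref{cuspeq} correspond bijectively to the $u\in\Sol(D)$. The same argument works with ${\bf m}^aS$ in place of $S$. Hence all coefficients of $\psi$ have order at least $\ord u$ in $x$.

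\item Replace $\psi_\nu$ by $z_0^{d_\nu}\psi_\nu(z_1/z_0,z_0^\gamma s,z_0^{3\gamma}t)$. This identifies the admissible series with the power series in $x,z_0,z_1,s,t$ that satisfy
\[
h_1(\psi_\nu)=d_\nu\psi_\nu,\qquad h_1=z_0\partial_{z_0}+z_1\partial_{z_1}-\gamma s\partial_s-3\gamma t\partial_t .
\]
Equation \eqref{cuspeq} becomes
\[
h_2(\psi_\nu)=-\sum_\mu z_0^{2\gamma+d_\nu-d_\mu}N_{\nu\mu}(z_1/z_0)\,\psi_\mu,
\]
where
\[
h_2=z_0^{2\gamma+1}\partial_{z_1}+z_0^\gamma q(z_1/z_0)\partial_s+s\partial_t+\sum z_0^{2\gamma}e_i(z_1/z_0)\theta_i .
\]
This is a linear system in the sense of \eqref{linsys}. The first block of $\psi$ equals $u$ on $z_0=z_1=s=t=0$. Together with $(iii)$ this gives $\ord\psi=\ord u$.

\item The common first integrals of $h_1$ and $h_2$ are the admissible solutions of \eqref{cuspeq} for $U=\C[[x]]$, with degree $0$ and $M=\sum e_i\theta_i$. In this case $L_{j,i}=\theta_i+j\kappa_i$. So $L_{j,0}=j\kappa_0$ is injective for $j\geq1$, and $\ker L_0=\C$. By Proposition \ref{cuspprop} the common first integrals are constant. Proposition \ref{linsysprop} completes the proof.\qedhere
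\end{enumerate}
\end{proof}

The degeneracy of $f$ is not essential. The same phenomenon occurs among the normal forms of \cite[Section 4]{KWZ}.

\begin{corollary}\label{pdnfcor}
For every $D$ there is a polynomial vector field $f^*$ in Poincar\'e--Dulac normal form, with linear part $A={\rm diag}\,(1,-1,\ldots,-1)$, such that
\[
\cC(f^*)\cong\C A\oplus\C f^*\oplus\Sol(D).
\]
\end{corollary}
\begin{proof}
Take $f$ from Theorem \ref{univthm}, in variables $x_1,\ldots,x_n$. On $\C^{n+1}$ with coordinates $X_0,\ldots,X_n$ put $x_i=X_0X_i$. In terms of $X_0$ and $x$, we have $A=X_0\partial_{X_0}$. The formal vector fields in $X$ that commute with $A$ are the $\alpha(x)A+g(x)$ with $g(0)=0$. Let $f^*=A+f$. Every symmetry of a normal form commutes with the semisimple linear part \cite[Proposition 3]{KWZ}. Moreover $[f^*,\alpha A+g]=f(\alpha)A+[f,g]$. Since all elements of $\cC(f)$ vanish at the origin, the assertion follows.
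\end{proof}

We define the \emph{Hilbert function} of the centralizer by
\[
H_f(d)=\dim\bigl(\cC(f)\cap{\bf m}^dR^n\bigr)/\bigl(\cC(f)\cap{\bf m}^{d+1}R^n\bigr).
\]
For a semisimple linear field its generating series is rational. In general it satisfies only two evident restrictions. Call a function $H$ \emph{computable from above} if the set of pairs $(d,e)$ with $H(d)\leq e$ is recursively enumerable.

\begin{theorem}\label{hilbthm}
For $H:\{3,4,\ldots\}\to\mathbb Z_{\geq0}$ the following are equivalent:
\begin{enumerate}[$(a)$]
\item There is a polynomial vector field $f$ with rational coefficients such that $H_f(d)=H(d)$ for all $d\geq3$.
\item $H$ is bounded by a polynomial and computable from above.
\end{enumerate}
In this case $f$ can be chosen without nonconstant formal first integrals.
\end{theorem}
\begin{proof}
Assume $(a)$. The polynomial bound is clear. For given $d$ and $N$, consider the homogeneous fields of degree $d$ that can be completed by terms of higher order to a solution of $[g,f]\equiv0$ modulo ${\bf m}^N$. The dimension of this space is computable and does not increase with $N$. Its limit is $H_f(d)$, since an inverse limit of nonempty finite dimensional affine spaces is nonempty. This proves $(b)$.

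Assume $(b)$. Choose $p$ so large that for each $d\geq3$ there are at least $H(d)$ exponents $a\in\mathbb Z_{\geq0}^p$ with $|a|=d-1$. Let $\mathcal E$ consist of the lexicographically first $H(d)$ of these, for all $d\geq3$. The complement of $\mathcal E$ is recursively enumerable. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, there is an integer polynomial $P$ such that
\[
a\notin\mathcal E\iff P(a,b)=0\text{ for some }b\in\mathbb Z_{\geq0}^{p'}.
\]

We substitute Euler operators in $P$, a device known from Denef and Lipshitz \cite{DL}. Consider the following system for series $u,v$ in $x\in\C^p$, $y\in\C^{p'}$ and $t$:
\[
\partial_{y_i}u=\partial_tu=0,\qquad\prod_i(1-y_i)\cdot\bigl(P(x\partial_x,y\partial_y)-t\bigr)v=u .
\]
With $u=\sum u_ax^a$ and $v=\sum v_{a,b}(t)x^ay^b$, the last equation reads
\[
(P(a,b)-t)\,v_{a,b}(t)=u_a\qquad\text{for all }a,b.
\]
It is solvable if and only if $u_a=0$ for all $a\notin\mathcal E$. In that case $v$ is unique and $\ord v\geq\ord u$. The vector field that Theorem \ref{univthm} attaches to this system has $H_f(d)=H(d)$ for $d\geq3$.
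\end{proof}

\subsection{Outlook}
The following questions are not settled here.
\begin{itemize}
\item The problem of Cerveau and Lins Neto remains open in dimension three. Also, the stationary points in Theorems \ref{clnthm} and \ref{univthm} are not isolated.
\item Theorem \ref{univthm} is a formal statement. We do not claim that $g_u$ converges when $u$ does, and we do not know which Hilbert functions occur for analytic centralizers.
\item By Theorem \ref{clnthm}$(c)$, the derived length in Corollary \ref{solvcor}$(b)$ has no bound independent of $n$. We do not know whether that algebra is always locally nilpotent.
\end{itemize}

\section{Appendix}

\subsection{Some facts on Lie algebras}
The first lemma is an adaptation of standard finite dimensional arguments.

\begin{lemma}\label{extlem}
Let $\fb$ be an ideal of a Lie algebra $\fa$ in characteristic zero. If $\fb$ and $\fa/\fb$ have solvable ideals of finite codimensions $p$ and $q$, then $\fa$ has a solvable ideal of codimension at most $p+q$.
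\end{lemma}
\begin{proof}
Let $\fr$ be the largest solvable ideal of $\fb$, and let $w(r_1,\ldots,r_N)=0$ be a multilinear identity that expresses its solvability. Let $\delta$ be a derivation of $\fb$. Applying $\delta^N$ to the identity gives $N!\,w(\delta r_1,\ldots,\delta r_N)\in\fr$. So the ideal $\fr+\delta\fr$ is solvable, and $\delta\fr\subseteq\fr$. Hence $\fr$ is an ideal of $\fa$.

The ideal $\fb/\fr$ is finite dimensional and semisimple, so it has trivial center and only inner derivations. Therefore $\fa/\fr\cong\fb/\fr\times\fa/\fb$, and the assertion follows.
\end{proof}

For the next lemma let $\fL$ be any complex Lie algebra. Let $\fM$ be a maximal subalgebra of finite codimension $d$ that contains no ideal of finite codimension. We use the notation of \eqref{filt} and \eqref{wron}. All $\gr_i$ are nonzero, since otherwise some $\fM_i$ would be an ideal. We need two known theorems.
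\begin{itemize}
\item \emph{Cartan's classification} \cite{Ca,GQS,Gu}. Either $\gr_0$ acts irreducibly on $V$, or $\varprojlim\fL/\fM_j$ is the Lie algebra of all formal contact vector fields in dimension $d\geq3$, filtered by the order of vanishing.
\item \emph{The Kempf--Ness theorem} \cite{KN}. Consider a rational representation of $GL(V)$ with a Hermitian product invariant under the unitary group. If $\langle Xw,w\rangle=0$ for all $X\in\mathfrak{gl}(V)$, then the orbit of $w$ is closed.
\end{itemize}

\begin{lemma}\label{invlem}
For large $j$ there is a $GL(V)$-invariant polynomial $J$ on $W_j\oplus V^d$, with rational coefficients, that does not vanish identically on $({\rm im}\,\omega_j)\times V^d$. It is homogeneous in each of its $d+1$ arguments, and has positive degree in at least one of the last $d$.
\end{lemma}
\begin{proof}
\begin{enumerate}[$(i)$]
\item Let $\omega$ span the image of $\omega_j$. This line is stable under $\gr_0$. We claim that there is a semisimple or zero subalgebra $\mathfrak s\subseteq\gr_0$ with the following properties. The space $V$ is a direct sum of pairwise nonisomorphic irreducible $\mathfrak s$-modules $V_\nu$. For large $j$, each projector $P_\nu\in\mathfrak{gl}(V)$ has $\omega$ as an eigenvector, with negative eigenvalue.

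If $\gr_0$ is irreducible, take $\mathfrak s=[\gr_0,\gr_0]$, which is irreducible as well. The identity of $V$ acts on $W_j$ by $-\sum_{i=-1}^{j-1}i\,n_i$, and this is negative for large $j$.

In the contact case use coordinates $y\in\C^{d-1}$ and $z$ in which the contact form is $dz+\frac12\sum(y_{2i-1}dy_{2i}-y_{2i}dy_{2i-1})$. Let $\mathfrak s$ be the symplectic algebra of the $y$-space $V_1$, and let $V_2$ be the $z$-axis. A basis of $\bigoplus\gr_i$ is given by the leading terms of the contact fields with Hamiltonians $y^\alpha z^\beta$. With ${\rm Ham}$ denoting the Hamiltonian vector field in $y$, these are
\[
z^\beta\,{\rm Ham}(y^\alpha)\quad(\alpha\neq0),\qquad z^\beta\partial_z+\tfrac\beta2z^{\beta-1}\sum y_i\partial_{y_i}\quad(\alpha=0).
\]
They are eigenvectors of $(P_1,P_2)$, with eigenvalues $(2-|\alpha|,-\beta)$ and $(0,1-\beta)$ respectively. The eigenvalues of $\omega$ are the sums of these, over $|\alpha|+\beta\leq j+1$ in the first case and $\beta\leq j$ in the second. The mean values of $|\alpha|$ and $\beta$ tend to infinity with $j$, so both sums are eventually negative.

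\item Choose a Hermitian product on $V$ that is invariant under a compact form of $\mathfrak s$. Define $B\in\mathfrak{gl}(V)$ by $\langle X\omega,\omega\rangle={\rm tr}(XB)$. Since $\mathfrak s$ annihilates $\omega$, it commutes with $B$. By Schur's lemma and $(i)$ we get $B=-\sum c_\nu P_\nu$ with $c_\nu>0$.

Choose an orthogonal basis $v_1,\ldots,v_d$ of $V$, adapted to the decomposition, whose members in $V_\nu$ have squared length $c_\nu$. Then $w=(\omega,v_1,\ldots,v_d)$ satisfies $\langle Xw,w\rangle=0$ for all $X$. So its orbit is closed, and some invariant separates $w$ from $0$.

The invariants are spanned by multihomogeneous ones with rational coefficients. Hence a nonconstant invariant $J$ of this kind has $J(w)\neq0$. Scalars act on $W_j$ with nonzero weight, so $J$ must involve one of the last $d$ arguments.\qedhere
\end{enumerate}
\end{proof}

\subsection{An interpolation problem}
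The next lemma is a version, on a rational surface, of Mumford's example built from a unitary representation of a fundamental group; see \cite[Chapter I, \S10]{Ha}.

\begin{lemma}\label{mumlem}
For $m\geq1$ the spaces \eqref{vme} satisfy $\mathcal V_{m,1}\neq0$ and $\mathcal V_{m,0}=0$.
\end{lemma}
\begin{proof}
\begin{enumerate}[$(i)$]
\item There are $7m^2+4m$ pairs of nonnegative integers $(a,b)$ with $7a+2b<14m$. Therefore
\[
\dim\mathcal V_{m,1}\geq(3m+2)(7m+1)-3(7m^2+4m)=5m+2 .
\]

\item Consider the traceless $2\times2$ matrices that have the column $(1,i)$ as an eigenvector with eigenvalue $-1/7$. They form an affine line, whose direction is a nilpotent matrix. For $i=0,1,2$ the three directions form a basis of $\mathfrak{sl}_2$. So we can choose such matrices $A_i$ with $A_0+A_1+A_2=0$. The system
\[
Y'=\sum_{i=0}^2\frac{A_i}{z-i}\,Y
\]
is regular at infinity. Its monodromy group is generated by $M_0,M_1\in SL_2(\C)$, where $M_0$, $M_1$ and $M_0M_1$ have trace $2\cos\vartheta$ with $\vartheta=2\pi/7$.

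For two elements of $SU(2)$ with this trace, the trace of the product takes every value in $[2\cos2\vartheta,2]$, and interior values come from noncommuting pairs. The value $2\cos\vartheta$ is interior. By the theorem of Vogt and Fricke \cite{Go}, a pair in $SL_2(\C)$ with the same three traces as an irreducible pair is conjugate to it. So we can choose a fundamental matrix $Y$ with monodromy in $SU(2)$.

The image in $SO(3)$ contains two noncommuting rotations of order $7$. No proper closed subgroup of $SO(3)$ does. Hence the monodromy group is dense in $SU(2)$.

\item Let $G\in\mathcal V_{m,0}$. With $w=Y(z)c$, define the binary form
\[
\Gamma_z(c)=\bigl(z(z-1)(z-2)\bigr)^{-m}\,w_1^{7m}\,G(z,w_2/w_1)
\]
of degree $7m$ in $c$. It depends holomorphically on $z$, in a multivalued way, and is regular at infinity.

Near $z=i$, with $\zeta=z-i$, we have $Y=({\rm id}+O(\zeta))\,\zeta^{A_i}C$ with a constant matrix $C$. So in sectors $w_1=O(|\zeta|^{-1/7})$ and $w_2-iw_1=O(|\zeta|^{1/7})$. A monomial $(\xi_1-i)^a(\xi_2-i)^b$ of $G$ thus contributes $O(|\zeta|^{(7a+2b-14m)/7})$, which is bounded.

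For an $SU(2)$-invariant Hermitian norm, $\|\Gamma_z\|^2$ is therefore a single-valued, bounded, subharmonic function on $\C\setminus\{0,1,2\}$. Such a function is constant. Its Laplacian is $4\|\partial_z\Gamma_z\|^2$, so $\Gamma_z$ does not depend on $z$. It is then invariant under the monodromy, hence under $SU(2)$. An invariant binary form of positive degree is zero, and so $G=0$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
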